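\documentclass[11pt]{amsart}
\usepackage[hmargin=2.5cm,top=2cm,bottom=2.5cm,includehead]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\dD}{\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Spectral method for the Landau equation]{The Fourier spectral method for the homogeneous Landau equation: a short proof of the error estimate}
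\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Landau equation; Coulomb potential; Fourier--Galerkin method; error estimate}

\begin{document}

\begin{abstract}
Filbet, Gui and He proved an error estimate for a Fourier--Galerkin approximation of the homogeneous Landau--Coulomb equation, in terms of the size $L$ of the velocity box and the number $N$ of modes. We give a short proof which works directly on the numerical solution. It needs no intermediate truncated problem and no anisotropic norm. It also gives a stronger result: the required number of modes is polynomial in $L$ instead of exponential in $L^{1/2}$, and the error grows in time at a rate independent of $L$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Coulomb collisions in a spatially homogeneous plasma are described by the Landau equation
\begin{equation}\label{landau}
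\pa_t f=\cQ(f,f),\qquad f|_{t=0}=f_0,\qquad v\in\R^3,
\end{equation}
where
\begin{equation}\label{defQ}
\cQ(g,h):=\na\cdot\big(A[g]\,\na h-(\na\cdot A[g])\,h\big),\qquad A[g]:=a*g,\qquad a(z):=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).
\end{equation}
A Fourier spectral method replaces $\R^3$ by a periodic box and keeps finitely many modes. The numerical solution then loses its sign, so that its diffusion matrix may have negative directions. The purpose of this paper is to show that this defect can be estimated directly, and that the convergence proof then becomes elementary.

\subsection{Brief review of earlier work}

Global regularity for \eqref{landau} is due to Guillen and Silvestre \cite{GS}, and was extended to data with polynomial tails in \cite{GGL,HJL}. Rates of relaxation to equilibrium were obtained in \cite{CDH}.

The spectral method for the Landau operator goes back to \cite{PRT}, and a conservative variant is analyzed for hard potentials in \cite{PG}. The Coulomb case was treated by Filbet, Gui and He \cite{FGH}, whose main theorem is our subject. Their proof passes through the solution $f^R$ of a truncated Landau equation. They construct $f^R$, estimate $f^R-f$ in weighted Sobolev spaces by induction on the number of derivatives, using sharp anisotropic bounds for $\cQ$, and prove that $f^R\ge0$. They then compare the scheme with $f^R$.

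Two ideas used below come from the Boltzmann equation. For the cutoff equation on a fixed torus, where stability was first proved in \cite{FM}, Hu, Qi and Yang \cite{HQY} propagate Sobolev norms of the numerical solution and estimate its negative part in $L^2$. Gui, He and Liu \cite{GHL} and Gui and He \cite{GH} compare smoothly filtered schemes directly with the exact solution, with rates of order at most one in $1/N$. These works concern operators of order less than two and do not cover \eqref{landau}.

\subsection{Notations and function spaces}

Functions may be complex valued. We write $\br{g,h}=\int g\bar h\,\dD v$, and $\|\cdot\|$ is the $L^2$ norm. With $\br v=(1+|v|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$, we set
\[
\|g\|_{L^p_\theta}:=\|\br v^\theta g\|_{L^p},\qquad \|g\|_{H^\sigma}:=\|\Lambda^\sigma g\|,\qquad \|g\|_{H^\sigma_\theta}:=\|\br v^\theta g\|_{H^\sigma}.
\]
For an integer $\sigma\geq0$, the last norm is equivalent to $\sum_{j\le\sigma}\|\na^jg\|_{L^2_\theta}$. Our hypothesis is that of \cite{FGH}.

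\begin{hyp}\label{hyp}
The datum $f_0\ge0$ has mass $1$, momentum $0$ and $\int|v|^2f_0\,\dD v=3$. It belongs to $L^1_\ell\cap H^{n+2}_{k+l}$, where $n\ge5$ is an integer, $k>9/2$, $l>3$, $\ell>19/2$ and
\begin{equation}\label{ell}
2(k+l)+3(n+2)+\frac32<\frac{\ell\,(2\ell^2-25\ell+57)}{2\ell^2-7\ell+21}.
\end{equation}
\end{hyp}

Throughout the paper,
\[
s:=n+2\ge7,\qquad m:=k+l>15/2 .
\]
The constants in the error estimate are expressed through the following bound. It is Proposition 1.1 of \cite{FGH}, and we prove it in Section \ref{sec:M}.

\begin{prop}\label{prop:M}
Under Assumption \ref{hyp}, the global solution $f\geq0$ of \eqref{landau} satisfies
\[
M:=\sup_{t\ge0}\|f(t)\|_{H^s_m}<\infty .
\]
\end{prop}

\subsection{Main results}

\subsubsection*{The scheme}
Let $L=2R\ge1$, and regard $\cD_L=[-L,L]^3$ as a torus. On $\cD_L$ we define $A[g]$ as the periodic convolution of $g$ with $a\,\mathbf 1_{\{|z|<L\}}$, and we write $\cQ_\#$ for the corresponding operator \eqref{defQ}.

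Let $\psi\in C_c^\infty(B(0,R))$ satisfy $0\le\psi\le1$, with $\psi=1$ on $B(0,R/2)$. We assume that $|\na^j\psi|\le c_j/R$ for $j\ge1$. This bound is also used in \cite[Section 3.2]{FGH}, and it holds for the dilates of any fixed bump function. Constants may depend on the $c_j$ without further mention.

Let $P$ be the orthogonal projection of $L^2(\cD_L)$ onto the span of the functions $e^{i\pi j\cdot v/L}$ with $j\in\{-N,\dots,N-1\}^3$. The scheme of \cite{FGH} reads
\begin{equation}\label{scheme}
\pa_tu=S\,\cQ_\#(Su,Su),\qquad u|_{t=0}=P(\psi f_0),\qquad S:=P\psi P .
\end{equation}
The function $u$, extended by zero outside $\cD_L$, is the approximation called $f^{R,N}$ there. Since the set of modes is not symmetric, $u$ need not be real, as observed in \cite{GHL}. The proof takes this into account.

\begin{thm}\label{thm:main}
Under Assumption \ref{hyp}, there are constants $C_0,\kappa\ge1$, depending only on $M,n,k,l$, with the following property. If $T>0$ and
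\begin{equation}\label{cond}
L\ge C_0\,e^{\kappa T},\qquad \frac NL\ge C_0\,e^{\kappa T},\qquad N\ge (LT)^2,
\end{equation}
then \eqref{scheme} has a unique solution on $[0,T]$, and
\begin{equation}\label{error}
\|u(t)-f(t)\|_{L^2(\R^3)}\le C_0\,e^{\kappa t}\bigg[\frac1{L^{k+l-1}}+\Big(\frac LN\Big)^{n-1}\bigg],\qquad 0\le t\le T .
\end{equation}
\end{thm}

This contains the main theorem of \cite{FGH}.

\begin{cor}[{\cite[Theorem 1.3]{FGH}}]\label{cor}
Under Assumption \ref{hyp}, there are constants $C_0,\kappa,\kappa_1$, depending only on $M,n,k,l$, such that the conditions
\[
L\ge 2\,C_0\,e^{\kappa T},\qquad \frac NL\ge C_0\exp\Big(\frac{\kappa_1\,(L/2)^{1/2}\,T}{n-4}\Big)
\]
imply, for $0\le t\le T$,
\[
\|u(t)-f(t)\|_{L^2(\R^3)}\le C_0\bigg[\frac{e^{\kappa t}}{L^l}+\Big(\frac LN\Big)^{n-2}\exp\big(\kappa_1L^{1/2}t\big)\bigg].
\]
\end{cor}

\begin{proof}
Take $C_0$ and $\kappa$ from Theorem \ref{thm:main}, and let $\kappa_1=\sqrt2\,(n-4)\kappa$. The second condition becomes $N/L\ge C_0\exp(\kappa L^{1/2}T)$. Since $L\ge1$ and $e^x\ge x^2$ for $x\ge0$, the conditions \eqref{cond} hold. The claimed bound is weaker than \eqref{error}.
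\end{proof}

\subsubsection*{Idea of the proof}
At the highest frequency of the scheme, a negative part in the diffusion matrix is amplified by $(N/L)^2$. The error $u-f$ cannot offset this factor, because it contains a truncation term which does not decrease with $N$. The distance from $u$ to the nonnegative functions contains no such term. We therefore estimate three quantities together: the $H^s$ norm of $u$, its distance to $f$, and its distance to the nonnegative functions.

The $H^s$ norm is controlled by one Fourier identity, and the two distances by one and the same energy inequality. Only the sign of the diffusion matrix is used, never its ellipticity. Since \eqref{scheme} is an ordinary differential equation, there is no auxiliary solution to construct. In particular, the two intermediate theorems of \cite{FGH} on $f^R$ are neither used nor reproved.

Section \ref{sec:2} proves the estimates on the collision operator and deduces Proposition \ref{prop:M}. Section \ref{sec:3} proves Theorem \ref{thm:main}. The results quoted in Appendix \ref{app:known} serve only to show that $f$ exists and that $M$ is finite.

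\section{Analytic results on the Landau equation}\label{sec:2}

We write $x\ls y$ when $x\le Cy$ with $C$ independent of $L$, $N$ and time.

\subsection{Preliminary results}

On $\cD_L$ we expand $g=\sum_\eta g_\eta e^{i\eta\cdot v}$, with $\eta\in\frac\pi L\Z^3$, and set $\|g\|_W:=\sum_\eta|g_\eta|$. On $\R^3$ we use the same notation, with integrals in place of sums. In both cases, the Cauchy--Schwarz inequality gives
\[
\|g\|_{L^\infty}\le\|g\|_W\ls\|g\|_{H^2}.
\]
By Young's inequality, the function with coefficients $\sum_\eta|g_\eta||h_{\xi-\eta}|$ has $L^2$ norm at most $\|g\|_W\|h\|$.

The projection $P$ commutes with $\Lambda$. If $\eps:=L/N\le1$ and $\sigma\le\tau$, then
\begin{equation}\label{proj}
\|(1-P)g\|_{H^\sigma}\ls\eps^{\tau-\sigma}\|g\|_{H^\tau},\qquad \|Pg\|_{H^\tau}\ls\eps^{\sigma-\tau}\|Pg\|_{H^\sigma}.
\end{equation}

The map $g\mapsto A[g]$ is a Fourier multiplier, whose symbol $\alpha(\eta)$ is an even function with values in the real symmetric matrices. On both $\R^3$ and $\cD_L$,
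\begin{equation}\label{alpha}
|\alpha(\eta)|\ls|\eta|^{-2};
\end{equation}
the short computation is in Appendix \ref{app:kernel}. On $\cD_L$, the Cauchy--Schwarz inequality and Parseval's identity also give
\begin{equation}\label{AW}
\|A[g]\|_W\le\|a\|_{L^2(B(0,L))}\|g\|\ls L^{1/2}\|g\| .
\end{equation}

\subsection{Sobolev bounds and commutator estimates}

In the next lemma, $\cQ$ denotes either the operator on $\R^3$ or the operator $\cQ_\#$ on $\cD_L$. Part (iii) is a Fourier form of the classical fact that a symmetric second order operator loses no derivative in energy estimates, even when it is degenerate; see for instance \cite{OR}.

\begin{lem}\label{lem:fourier}
Let $\sigma\ge0$ and $g,h\in H^{\sigma+2}$, with $g\in L^1$ in the case of $\R^3$. Set
\[
\cK:=\Lambda^\sigma\cQ(g,h)-\na\cdot\big(A[g]\na\Lambda^\sigma h\big),\qquad \cN:=\|g\|_W\|h\|_{H^\sigma}+\|g\|_{H^\sigma}\|h\|_W .
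\]
\begin{enumerate}
\item[(i)] We have $\|\cQ(g,h)\|_{H^\sigma}\ls\|A[g]\|_W\|h\|_{H^{\sigma+2}}+\|g\|_{H^\sigma}\|h\|_W$.
\item[(ii)] If $\sigma\ge1$, then $\|\cK\|_{H^{-1}}\ls L\,\cN$ on $\cD_L$.
\item[(iii)] If $\sigma\ge1$ and $g$ is real, then $|\Re\br{\cK,\Lambda^\sigma h}|\ls\cN\,\|h\|_{H^\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
We always write $\xi=\eta+\zeta$, and we set $\lambda_\xi:=\br\xi^\sigma$. By \eqref{defQ},
\[
\cQ(g,h)_\xi=\sum_\zeta\beta\,g_\eta h_\zeta,\qquad \beta:=\xi\cdot\alpha(\eta)(\eta-\zeta)=\eta\cdot\alpha(\eta)\eta-\zeta\cdot\alpha(\eta)\zeta .
\]
If $|\zeta|<|\eta|$, then $\lambda_\xi|\beta|\ls\lambda_\eta$ by \eqref{alpha}. Otherwise $\lambda_\xi|\beta|\ls|\alpha(\eta)|\br\zeta^{\sigma+2}$. Young's inequality gives (i).

Next, $\cK_\xi=\sum_\zeta\gamma(\xi,\zeta)\,g_\eta h_\zeta$, where
\[
\gamma(\xi,\zeta):=\lambda_\xi\beta+\lambda_\zeta\,\xi\cdot\alpha(\eta)\zeta=\xi\cdot\alpha(\eta)\big[\lambda_\xi\,\eta-(\lambda_\xi-\lambda_\zeta)\,\zeta\big].
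\]
This symbol vanishes for $\eta=0$. Let $w:=\max(\br\xi,\br\zeta)$. For $\sigma\ge1$, the mean value theorem gives
\begin{equation}\label{mvt}
|\lambda_\xi-\lambda_\zeta|\ls|\eta|\,w^{\sigma-1},\qquad |\lambda_\xi^2\,\xi-\lambda_\zeta^2\,\zeta|\ls|\eta|\,w^{2\sigma}.
\end{equation}
Hence $|\gamma(\xi,\zeta)|\ls|\xi|\,|\eta|^{-1}(\lambda_\eta+\lambda_\zeta)$. On $\cD_L$ every $\eta\neq0$ satisfies $|\eta|\ge\pi/L$, and (ii) follows.

Finally, let $g$ be real, so that $\overline{g_\eta}=g_{-\eta}$. Up to the normalizing factor in Parseval's identity, $\br{\cK,\Lambda^\sigma h}$ equals $\sum_{\xi,\zeta}\lambda_\xi\gamma(\xi,\zeta)\,g_\eta h_\zeta\overline{h_\xi}$. Add to this sum its complex conjugate, with $\xi$ and $\zeta$ exchanged. We obtain $2\Re\br{\cK,\Lambda^\sigma h}$ as a sum of the same form, with the symbol
\[
\lambda_\xi\gamma(\xi,\zeta)+\lambda_\zeta\gamma(\zeta,\xi)=(\lambda_\xi^2\,\xi-\lambda_\zeta^2\,\zeta)\cdot\alpha(\eta)\eta-(\lambda_\xi-\lambda_\zeta)^2\;\xi\cdot\alpha(\eta)\zeta .
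\]
By \eqref{alpha} and \eqref{mvt}, its modulus is at most a constant times
\[
w^{2\sigma}\ls\lambda_\xi\lambda_\zeta+\lambda_\eta(\lambda_\xi+\lambda_\zeta).
\]
The Cauchy--Schwarz and Young inequalities give (iii).
\end{proof}

\subsection{Weighted bounds on the whole space}

On $\R^3$, we have $\na\cdot a=-2z/|z|^3$, whose divergence is $-8\pi\delta_0$. Therefore
\begin{equation}\label{nondiv}
\cQ(g,h)=A[g]:\na^2h+8\pi gh .
\end{equation}
The function $\int|v-v_*|^{-2}\br{v_*}^{-2}\,\dD v_*$ is bounded, so $\|A[g]\|_{L^\infty}\ls\|g\|_{L^2_1}$ by the Cauchy--Schwarz inequality. Consequently,
\begin{equation}\label{Qweight}
\|\cQ(g,h)\|_{L^2_\theta}\ls\|g\|_{L^2_1}\|h\|_{H^2_\theta}\qquad(\theta\ge0).
\end{equation}
We also need a version in which the weight is capped.

\begin{lem}\label{lem:weight}
Let $\rho\ge1$, $\omega:=\min(\br v,\rho)$ and $\Gamma\geq\max(1,L^{1/2}/\rho)$. Let $g$ and $h$ be Lipschitz functions supported in $B(0,L)$.
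\begin{enumerate}
\item[(i)] If $h\in H^2$, then $\|\omega\,\cQ(g,h)\|\ls\Gamma\,\|\omega g\|\,\big(\|\omega\na^2h\|+\|h\|_{L^\infty}\big)$.
\item[(ii)] If $g\ge0$, then $\Re\br{\cQ(g,h),\omega^2h}\ls\Gamma\,\big(\|\omega g\|+\|g\|_{L^\infty}\big)\|\omega h\|^2$, where the bracket is taken in the weak form of \eqref{defQ}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=A[g]$ and $b=\na\cdot A$. We have $\omega^{-2}\le\br v^{-2}+\rho^{-2}$ and $\int_{B(0,L)}|v-v_*|^{-2}\,\dD v_*\le4\pi L$. The Cauchy--Schwarz inequality thus gives $\|A\|_{L^\infty}\ls\Gamma\|\omega g\|$, and (i) follows from \eqref{nondiv}.

For (ii), an integration by parts with $\na\cdot b=-8\pi g$ gives
\[
\Re\br{\cQ(g,h),\omega^2h}=-\br{A\na(\omega h),\na(\omega h)}+\int\big(A\na\omega\cdot\na\omega+\omega\,b\cdot\na\omega+4\pi g\,\omega^2\big)|h|^2\,\dD v .
\]
The first term is nonpositive. To bound the second, use $|\na\omega|\le1\le\omega$ and $\|b\|_{L^\infty}\ls\|g\|+\|g\|_{L^\infty}$. The last inequality holds because $|z|^{-2}\in L^1+L^2$.
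\end{proof}

\subsection{Proof of Proposition \ref{prop:M}}\label{sec:M}

As in \cite{FGH}, we start from the Fisher information and the moments. Lemma \ref{lem:fourier} then provides the high derivatives, and the weight is recovered by interpolation. Constants in this subsection may depend on $f_0$. Set
\[
\sigma:=s+\tfrac23m,\qquad p:=\tfrac32(\sigma+2).
\]
The right-hand side of \eqref{ell} is smaller than $\ell-9$ whenever $\ell>7$. Hence $\ell>2p+9/2>20$.

Since $f_0$ is bounded, Theorem \ref{thm:known}(1) applies with $q=p+3/4$. It provides the solution $f$, shows that $f\in L^\infty_{loc}((0,\infty);H^{\sigma+2})$, and bounds $f$ in $H^s_m$ on some interval $[0,t_0]$. It remains to consider $t\ge t_0$.

Theorem \ref{thm:known}(2) bounds $f$ in $L^3$, and hence in $L^2$, uniformly in time. With $\mu$ the normalized Maxwellian, Theorem \ref{thm:known}(3) gives
\[
\|f-\mu\|_{L^1_{\ell/2}}^2\le\|f-\mu\|_{L^1}\|f-\mu\|_{L^1_\ell}\ls1 .
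\]
Therefore $\|f\|_{H^{-2}_p}\ls\|f\|_{L^1_p}\ls1$.

Let $y:=\|f\|_{H^\sigma}^2$, which is locally Lipschitz for $t>0$ by Lemma \ref{lem:fourier}(i). Lemma \ref{lem:fourier}(iii), Theorem \ref{thm:known}(4) and \eqref{lift} give
\[
y'\le-c\,\|f\|_{H^{\sigma+1}_{-3/2}}^2+C\,(1+\|f\|_W)\,y .
\]
Splitting the Fourier integral at the optimal radius, and using the $L^2$ bound, we get $\|f\|_W\ls y^{3/(4\sigma)}$. Moreover, by \eqref{interp},
\[
\|f\|_{H^\sigma}\ls\|f\|_{H^{-2}_p}^{\frac1{\sigma+3}}\;\|f\|_{H^{\sigma+1}_{-3/2}}^{\frac{\sigma+2}{\sigma+3}} .
\]
It follows that
\[
y'\le-c\,y^{1+\frac1{\sigma+2}}+C\,\big(y+y^{1+\frac3{4\sigma}}\big).
\]
As $\sigma>6$, we have $\frac3{4\sigma}<\frac1{\sigma+2}$, and so $y$ is bounded on $[t_0,\infty)$. Finally, \eqref{interp} with $\tau=\frac{\sigma-s}{\sigma+2}=\frac mp$ gives $\|f\|_{H^s_m}\ls\|f\|_{H^{-2}_p}^\tau\|f\|_{H^\sigma}^{1-\tau}\ls1$ for $t\ge t_0$.\qed

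\section{Proof of Theorem \ref{thm:main}: analysis of the spectral method}\label{sec:3}

In this section, implicit constants and the letter $C$ depend only on $M,s,m$. All that we use about the solution $f$ is that $f\ge0$ and $\|f(t)\|_{H^s_m}\le M$. By \eqref{Qweight}, $f$ is then Lipschitz in time with values in $L^2_1$, hence continuous with values in $H^2$.

\subsection{The bootstrap hypothesis}

Let
\[
\eps:=\frac LN\le1,\qquad \rho:=\min(L,\eps^{-1/2}),\qquad \omega:=\min(\br v,\rho),\qquad \Gamma:=1+(\eps L)^{1/2}.
\]
Then Lemma \ref{lem:weight} applies. The condition $N\ge(LT)^2$ means that $(\eps L)^{1/2}T\le1$, so
\begin{equation}\label{Gamma}
L^{1/2}\le\Gamma\,\eps^{-1/2},\qquad \Gamma\,t\le t+1\quad(0\le t\le T).
\end{equation}

The system \eqref{scheme} is a quadratic differential equation in the finite dimensional range of $P$. It has a unique maximal solution $u$. We set
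\[
U:=Su=P(\psi u),\qquad u_+:=\max(\Re u,0).
\]
At each point, $u_+$ is the nonnegative number closest to $u$. The three quantities to be estimated are
\[
X:=\|u\|_{H^s(\cD_L)},\qquad Y:=\|\omega(u-f)\|_{L^2(\R^3)},\qquad Z:=\|\omega(u-u_+)\|_{L^2(\R^3)} .
\]
Our bootstrap hypothesis is
\begin{equation}\label{B}
\|u-\psi f\|_{H^2(\cD_L)}\le\rho^{-1},\qquad \delta:=\|U-\psi u_+\|_{L^2(\cD_L)}\le\eps^{5/2}.
\end{equation}
Since $\omega\le\rho$ and $\omega\le\br v$, its first part implies
\begin{equation}\label{low}
\|u\|_{H^2(\cD_L)}+\|\omega\,\psi u\|+\|\omega\,\na^2(\psi u)\|\ls1 .
\end{equation}
In particular $\|u\|_{L^\infty}+\|U\|_W\ls1$. The next three lemmas hold at almost every time at which \eqref{B} is satisfied.

\subsection{Propagation of Sobolev regularity}

\begin{lem}\label{lem:X}
We have $(X^2)'\ls\Gamma X^2$.
\end{lem}

\begin{proof}
We work on $\cD_L$. Since $S$ is self-adjoint,
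\begin{equation}\label{energy}
\tfrac12(X^2)'=\Re\br{\Lambda^s\cQ_\#(U,U),V+\varphi},\qquad V:=\Lambda^sU,\quad \varphi:=P\Lambda^{-s}[\psi,\Lambda^{2s}]u .
\end{equation}
As $s$ is an integer, $[\psi,\Lambda^{2s}]$ is a differential operator of order $2s-1$ whose coefficients are derivatives of $\psi$ of positive order. It maps $H^s$ to $H^{1-s}$ with norm $\ls1/L$. Together with \eqref{proj}, this gives
\[
\|V\|\ls X,\qquad \|\na V\|\ls\eps^{-1}X,\qquad \|\varphi\|_{H^1}\ls X/L .
\]
We split the first argument of $\cQ_\#(U,U)$ into its real and imaginary parts. Because $\psi u_+$ is real,
\[
\|\Im U\|\le\delta,\qquad \|\Re U-\psi u_+\|\le\delta .
\]

For the imaginary part, Lemma \ref{lem:fourier}(i), \eqref{AW} and \eqref{proj} give
\[
\|\cQ_\#(\Im U,U)\|_{H^s}\ls(L^{1/2}\eps^{-2}\delta+1)\,X .
\]

For the real part, write $\Lambda^s\cQ_\#(\Re U,U)=\na\cdot(A[\Re U]\na V)+\cK$. Parts (iii) and (ii) of Lemma \ref{lem:fourier}, in which $\cN\ls X$, show that
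\[
|\Re\br{\cK,V}|+|\br{\cK,\varphi}|\ls X^2 .
\]
Next write $A[\Re U]=A_++A_1$ with $A_+:=A[\psi u_+]$. The matrix $A_+$ is nonnegative, and \eqref{AW} gives $\|A_+\|_{L^\infty}\ls L^{1/2}$ and $\|A_1\|_{L^\infty}\ls L^{1/2}\delta$. Hence
\begin{align*}
-\Re\br{A_+\na V,\na V+\na\varphi}&\le\tfrac14\br{A_+\na\varphi,\na\varphi}\ls X^2,\\
|\br{A_1\na V,\na V+\na\varphi}|&\ls L^{1/2}\eps^{-2}\delta\,X^2 .
\end{align*}
Altogether, \eqref{energy} yields $(X^2)'\ls(1+L^{1/2}\eps^{-2}\delta)X^2$. By \eqref{B}, we have $L^{1/2}\eps^{-2}\delta\le(\eps L)^{1/2}\le\Gamma$.
\end{proof}

\subsection{Bounds for the residuals}

Up to small residuals, $u$ and $f$ solve the same equation on $\R^3$.

\begin{lem}\label{lem:res}
We have
\[
\pa_tu=\psi\,\cQ(\psi u,\psi u)+r,\qquad \pa_tf=\psi\,\cQ(\psi f,\psi f)+r_0,
\]
with $\|\omega r\|\ls\Gamma\,\eps^{s-3}X$ and $\|\omega r_0\|\ls L^{1-m}$.
\end{lem}

\begin{proof}
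Two points of $B(0,R)$ are at distance less than $L$, and the periodic copies of this ball are at distance at least $L$ from it. The operators $\cQ_\#(\psi u,\psi u)$ and $\cQ(\psi u,\psi u)$ therefore agree on the support of $\psi$. Thus $r$ vanishes outside $\cD_L$. On $\cD_L$, with $F:=\cQ_\#(U,U)$,
\[
r=(P-1)(\psi PF)+\psi\,(P-1)F+\psi\,\cQ_\#(U-\psi u,U)+\psi\,\cQ_\#(\psi u,U-\psi u).
\]
Lemma \ref{lem:fourier}(i) and \eqref{AW} give
\[
\|F\|_{H^{s-2}}\ls L^{1/2}X,\qquad \|\cQ_\#(g,h)\|\ls L^{1/2}\|g\|\,\|h\|_{H^2}.
\]
By \eqref{proj}, we also have $\|U-\psi u\|_{H^2}\ls\eps^{s-2}X$. So each of the four terms has $L^2$ norm $\ls L^{1/2}\eps^{s-2}X$. The bound on $\omega r$ follows from $\omega\le\eps^{-1/2}$ and \eqref{Gamma}.

For the exact solution,
\[
r_0=(1-\psi)\,\cQ(f,f)+\psi\,\cQ\big((1-\psi)f,f\big)+\psi\,\cQ\big(\psi f,(1-\psi)f\big).
\]
Since $1-\psi$ vanishes on $B(0,L/4)$, we have $\|(1-\psi)g\|_{H^j_1}\ls L^{1-m}\|g\|_{H^j_m}$ for $j=0,2$. Then \eqref{Qweight} gives $\|r_0\|_{L^2_1}\ls L^{1-m}$.
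\end{proof}

\subsection{The error and the negative part}

\begin{lem}\label{lem:YZ}
We have
\[
(Y^2)'\ls Y\big(\Gamma Y+\|\omega r\|+\|\omega r_0\|\big),\qquad (Z^2)'\ls Z\big(\Gamma Z+\|\omega r\|\big).
\]
\end{lem}

\begin{proof}
Let $g$ be either $f$ or $u_+$, and let $d:=u-g$. In both cases $g\ge0$ and $\|\omega\psi g\|+\|\psi g\|_{L^\infty}\ls1$. By bilinearity,
\[
\cQ(\psi u,\psi u)-\cQ(\psi g,\psi g)=\cQ(\psi g,\psi d)+\cQ(\psi d,\psi u).
\]
Apply Lemma \ref{lem:weight}(ii) to the first term on the right, and Lemma \ref{lem:weight}(i) with \eqref{low} to the second. We obtain
\begin{equation}\label{stab}
\Re\br{\cQ(\psi u,\psi u)-\cQ(\psi g,\psi g),\,\omega^2\psi d}\ls\Gamma\,\|\omega d\|^2 .
\end{equation}

For $g=f$, we have $\frac12(Y^2)'=\Re\br{\pa_tu-\pa_tf,\omega^2d}$. The first claim follows from \eqref{stab} and Lemma \ref{lem:res}.

Now let $g=u_+$. The squared distance to $[0,\infty)$ is a $C^1$ function on $\mathbb C$, and the chain rule gives $\frac12(Z^2)'=\Re\br{\pa_tu,\omega^2d}$. Moreover, $\psi g$ and $-\psi\Re d$ are the positive and negative parts of the smooth function $\psi\Re u$. At almost every point, one of them vanishes together with its gradient. The weak form of \eqref{defQ} then shows that
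\[
\Re\br{\cQ(\psi g,\psi g),\omega^2\psi d}=0 .
\]
The second claim follows, again from \eqref{stab} and Lemma \ref{lem:res}.
\end{proof}

\subsection{Error estimates}

At $t=0$, we have $X\ls1$, and $\|\omega(u-\psi f_0)\|\ls\rho\,\eps^s\le\eps^{s-3}$ by \eqref{proj}. Since $\psi f_0\ge0$, it follows that
\[
Z(0)\ls\eps^{s-3},\qquad Y(0)\ls\eps^{s-3}+L^{1-m}.
\]
Let $t\in[0,T]$ be such that $u$ exists on $[0,t]$ and \eqref{B} holds on $[0,t)$. There is no condition if $t=0$. Apply Gronwall's inequality first in Lemma \ref{lem:X}, and then in Lemma \ref{lem:YZ} with the bounds of Lemma \ref{lem:res}. As $\Gamma t\le t+1$, we get
\begin{equation}\label{final}
X(t)\ls e^{Ct},\qquad Z(t)\ls e^{Ct}\eps^{s-3},\qquad Y(t)\ls e^{Ct}\big(\eps^{s-3}+L^{1-m}\big).
\end{equation}

These bounds improve \eqref{B} at time $t$. Recall that $s\ge7$, $m>7$, $\eps\le\rho^{-2}$ and $L\ge\rho$. First,
\[
\delta\le\|(1-P)(\psi u)\|+Z\ls e^{Ct}\eps^4\le e^{Ct}\rho^{-3}\,\eps^{5/2}.
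\]
Second, $\|u-\psi f\|\ls Y+L^{-m}\ls e^{Ct}\rho^{-6}$, and so, on $\cD_L$,
\[
\|u-\psi f\|_{H^2}\le\|u-\psi f\|^{1/2}\,\|u-\psi f\|_{H^4}^{1/2}\ls e^{Ct}\rho^{-3}.
\]
By \eqref{cond}, $\rho\ge C_0^{1/2}e^{\kappa T/2}$. If $C_0$ and $\kappa$ are large enough in terms of $M,s,m$, both inequalities in \eqref{B} therefore hold at time $t$ with a factor $\frac12$ on the right.

The left-hand sides of \eqref{B} are continuous in time, and $u$ cannot blow up while \eqref{B} holds. Hence $u$ exists on $[0,T]$, and \eqref{B} and \eqref{final} hold on this whole interval. Since $\omega\ge1$, $s-3=n-1$ and $m=k+l$, the bound on $Y$ is \eqref{error}, after enlarging $C_0$ and $\kappa$ if necessary.\qed

\appendix

\section{Known results on the equation}\label{app:known}

The following results are used only for Proposition \ref{prop:M}. They all refer to the same solution, by Fournier's uniqueness theorem \cite{Fou} in $L^\infty_{loc}([0,\infty);L^1_2)\cap L^1_{loc}([0,\infty);L^\infty)$.

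\begin{thm}\label{thm:known}
Let $f_0\ge0$ be normalized as in Assumption \ref{hyp}, with $f_0\in H^s_m$, $s\ge2$ and $m\ge3$.
\begin{enumerate}
\item[(1)] \textbf{Existence and smoothing} \cite[Theorems 1.1 and 1.2, Proposition 3.1]{HJL}. If $f_0\in L^2_q\cap L^1_{2q+1}$ with $q\ge5$, then \eqref{landau} has a global weak solution $f\ge0$, which conserves mass, momentum and energy and has nonincreasing entropy. For every $\nu\ge0$,
\[
f\in L^\infty_{loc}\big((0,\infty);H^\nu_{q-3\nu/2-3/4}\big).
\]
Moreover, $f$ is bounded in $H^s_m$ on $[0,t_0]$ for some $t_0>0$.

\item[(2)] \textbf{Fisher information.} The quantity $\mathcal I(f)=\int|\na f|^2/f\,\dD v$ is finite at $t=0$ \cite[Lemma 1]{TV}. If $f_0\in L^1_\ell$ with $\ell>6$, it is nonincreasing in time \cite{GS,GGL}. By Sobolev's inequality, $\|f(t)\|_{L^3}\ls\mathcal I(f_0)$.

\item[(3)] \textbf{Moments and relaxation} \cite[Lemma 8 and Theorem 2]{CDH}. If $f_0\in L^1_\ell$ with $\ell>19/2$, then $\|f(t)\|_{L^1_\ell}\ls1+t$. With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$,
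\[
\|f(t)-\mu\|_{L^1}^2\ls(1+t)^{-\beta}\qquad\text{for }0<\beta<\frac{2\ell^2-25\ell+57}{9(\ell-2)} .
\]
In particular, $\beta=2$ is allowed when $\ell\ge20$.

\item[(4)] \textbf{Ellipticity} \cite[Proposition 2.1]{HJL}. There is $c>0$, depending only on the mass, energy and entropy of $f_0$, such that $\br{A[f(t)]\na h,\na h}\ge c\,\|\na h\|_{L^2_{-3/2}}^2$ for all $t\ge0$ and $h\in H^1$.
\end{enumerate}
\end{thm}

We also use two standard properties of weighted Sobolev spaces with real indices. The first is the lifting property \cite[Chapter 6]{Tri}, in the form
\begin{equation}\label{lift}
\|g\|_{H^{\sigma+1}_\theta}\ls\|\na\Lambda^\sigma g\|_{L^2_\theta}+\|\Lambda^\sigma g\|_{L^2_\theta}.
\end{equation}
The second follows from the dyadic description of these spaces \cite[Theorem 5.1]{He} and H\"older's inequality. If $(\sigma,\theta)=\tau(\sigma_0,\theta_0)+(1-\tau)(\sigma_1,\theta_1)$ with $0<\tau<1$, then
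\begin{equation}\label{interp}
\|g\|_{H^\sigma_\theta}\ls\|g\|_{H^{\sigma_0}_{\theta_0}}^\tau\,\|g\|_{H^{\sigma_1}_{\theta_1}}^{1-\tau}.
\end{equation}

\section{Proof of the kernel bound \texorpdfstring{\eqref{alpha}}{}}\label{app:kernel}

On $\R^3$, we have $a=\na^2|z|$, and so $\alpha(\eta)=8\pi\,\eta\otimes\eta/|\eta|^4$.

On $\cD_L$, the symbol is $\alpha(\eta)=\int_{|z|<L}a(z)\cos(\eta\cdot z)\,\dD z$; it is also computed in \cite[Appendix C]{FGH}. For $\eta\ne0$, this matrix commutes with the rotations about $\eta$. It therefore has an eigenvalue $\alpha_\parallel$ in the direction of $\eta$, and a double eigenvalue on $\eta^\perp$. Polar coordinates give
\begin{align*}
\alpha_\parallel&=\frac{2\pi}{|\eta|^2}\int_0^{L|\eta|}x\int_{-1}^1(1-\tau^2)\cos(x\tau)\,\dD\tau\,\dD x=\frac{8\pi}{|\eta|^2}\Big(1-\frac{\sin(L|\eta|)}{L|\eta|}\Big),\\
\operatorname{tr}\alpha&=\frac{2\pi}{|\eta|^2}\int_0^{L|\eta|}x\int_{-1}^12\cos(x\tau)\,\dD\tau\,\dD x=\frac{8\pi}{|\eta|^2}\big(1-\cos(L|\eta|)\big).
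\end{align*}
Both are bounded by $16\pi|\eta|^{-2}$, which proves \eqref{alpha}.

\end{document}
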